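# Existence of harmonic metrics for Higgs bundles on open Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for an arbitrary Higgs bundle on an arbitrary open Riemann surface to admit a harmonic metric. The only obstruction is collapse of the nilpotent part of the Higgs field, and it is detected at a single point. In particular, every generically semisimple Higgs bundle admits a harmonic metric. We also prove the conjecture of Li and Mochizuki that the $\mathbb C^*$-action preserves existence, with a sharp pointwise estimate. Finally, we show that the converse of a theorem of Dai and Li on nilpotent Higgs bundles holds under a finiteness assumption and fails in general.

## 1. Introduction

Let $(E,\theta)$ be a Higgs bundle of rank $n$ on a connected Riemann surface $X$. A Hermitian metric $h$ is *harmonic* if $F_h+[\theta,\theta^{*h}]=0$. For compact $X$, such a metric exists exactly when $(E,\theta)$ is polystable of degree zero [Hi, Si1]. There is a filtered version for meromorphic Higgs bundles on punctured compact surfaces [Si2, BB, Mo2].

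For general Higgs bundles on open (that is, non-compact) surfaces, no criterion has been available; see [Fu, §1.1] and [DL, §1]. The best results known to us are the following.

* Li and Mochizuki [LM1] proved existence when $\theta$ generically has $n$ distinct eigenvalues and $(E,\theta)$ carries a non-degenerate symmetric pairing.
* They proved existence for the Hitchin section and related filtered Higgs bundles over hyperbolic surfaces [LM2]; see also [Fu, Ma]. In [LM2, §1.4, item 4] they conjectured that if $(E,\theta)$ has a harmonic metric, then so does $(E,t\theta)$ for every $t\in\mathbb C^*$.
* Kraus [Kr] characterized the rank two Hodge bundles on the disc that have a diagonal harmonic metric.
* Dai and Li [DL] treated *generically regular nilpotent* fields, those with $\theta^n=0\ne\theta^{n-1}$. If such a Higgs bundle has a harmonic metric, so does the graded Higgs bundle $\operatorname{Gr}(E,\theta)$ of the filtration by the kernels of the powers of $\theta$.

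### Results

Unless stated otherwise, $X$ is open. A *domain* is a relatively compact connected open set with smooth boundary. Discrete sets are understood to be closed. Fix a nowhere vanishing holomorphic 1-form, write it locally as $dz$, and put $\theta=A\,dz$.

Let $Q$ be the product of the distinct monic irreducible factors of the characteristic polynomial of $A$, over the field of meromorphic functions. Its coefficients are locally bounded, hence holomorphic. The endomorphism
$$N=Q(A)$$
is holomorphic and nilpotent. It vanishes identically exactly when $\theta$ is *generically semisimple*, that is, diagonalizable outside a discrete set.

Let $r_l$ be the generic rank of $N^l$. Call $p\in X$ *ordinary* if $Q$ has simple roots at $p$ and $\operatorname{rk}N^l(p)=r_l$ for all $l\geq1$. All points outside a discrete set are ordinary. Put
$$\sigma_h(p)=\prod_{l\geq 1,\ r_l>0}\big|\Lambda^{r_l}(N^l)(p)\big|_h ,$$
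where the empty product is $1$.

Every domain carries harmonic metrics, by the Dirichlet problem. Our main theorem identifies the only obstruction to passing from domains to $X$.

**Theorem A.** *Let $(E,\theta)$ be any Higgs bundle on an open Riemann surface, and let $p$ be an ordinary point. Then $(E,\theta)$ has a harmonic metric if and only if there is $c>0$ such that every domain containing $p$ carries a harmonic metric $h$ with $\sigma_h(p)\ge c$.*

For $N=0$ the condition is automatic. This gives the first assertion of the next theorem.

**Theorem B.** *Every generically semisimple Higgs bundle on an open Riemann surface has a harmonic metric. Moreover, all Higgs bundles with a given spectral curve have harmonic metrics if and only if that curve is reduced.*

No stability, growth or symmetry is assumed, and eigenvalues may be repeated. The symmetric pairing required in [LM1] is a real restriction, even locally. For example, take $Ae_1=e_2+e_3$, $Ae_2=ze_2$, $Ae_3=-ze_3$. The three eigen-subbundles span a subsheaf of colength 1, whereas for the transpose the colength is 2. So no non-degenerate pairing exists.

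**Theorem C.** *Let $X$ be any Riemann surface, compact or not, and let $h$ be a harmonic metric of $(E,\theta)$. Let $t\in\mathbb C^*$ and $T=\max(|t|,|t|^{-1})$. Then $(E,t\theta)$ has a harmonic metric $h_t$ with $\det h_t=\det h$ and*
$$T^{-(n-1)}h\le h_t\le T^{\,n-1}h .$$
*The exponent is optimal. More generally, $(E,f\theta)$ has a harmonic metric whenever $f\not\equiv0$ is a quotient of bounded holomorphic functions and $f\theta$ is holomorphic.*

This proves the Li–Mochizuki conjecture. For stable bundles of rank two on compact surfaces, the infinitesimal form of the estimate is due to Hu [Hu].

**Theorem D.** *Let $(E,\theta)$ be generically regular nilpotent, and suppose that $\operatorname{Gr}(E,\theta)$ has a harmonic metric.*

1. *If $(E,\theta)$ and $\operatorname{Gr}(E,\theta)$ are locally isomorphic at all but finitely many points, then $(E,\theta)$ has a harmonic metric. This applies, for instance, if $\theta^{n-1}$ has finitely many zeros.*
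2. *Without this assumption the conclusion fails, already in rank 3 on the disc.*

The condition in Theorem A is analytic, not a slope inequality. Theorem D(2) shows that this reflects a difference from the compact case: even for generically regular nilpotent fields, the graded pieces and their divisors do not determine existence.

### Method

As in [LM1, LM2], we start with solutions on an exhaustion. We do not try to make them converge on $E$. Modulo gauge they converge to a harmonic metric on a different Higgs bundle $E'$, whose singularities may be worse. We then restore the singularities of $E$ one at a time by small surgeries. On parabolic surfaces each surgery requires a change of growth at infinity, which we find by a degree argument. A theorem of Guralnick identifies the final bundle with $E$.

Theorem C rests on a maximum principle for partial sums of logarithms of eigenvalues. Its weights $m(n-m)$ are those familiar from maximum principles for Toda systems, as in [DL].

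## 2. Preliminaries

We use three published results.

**(F1)** [Do, Theorem 1] For a holomorphic bundle on the closure of a domain, each smooth metric on the boundary extends to a flat metric that is smooth up to the boundary.

**(F2)** (Simpson's main estimate [Si2], in the form [Mo1, Proposition 2.1].) If $h$ is a harmonic metric of a rank $n$ Higgs bundle on the unit disc, and the eigenvalues of $A$ are bounded by $M$, then $|A|_h\le C(n,M)$ on $|z|\le\frac12$.

**(F3)** [Gu]; see also [Le]. Two holomorphic matrix functions on an open Riemann surface that are locally holomorphically similar at every point are globally holomorphically similar.

Holomorphic vector bundles on $X$ are trivial, so (F3) says that locally isomorphic Higgs bundles on $X$ are isomorphic.

Fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ by domains, and put $\square=\partial_z\partial_{\bar z}$. Endomorphisms carry the Hilbert–Schmidt norm.

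A *pair* $(\bar\partial,A)$ consists of a holomorphic structure and a smooth endomorphism. It is a *Higgs structure* if $\bar\partial A=0$. For a pair and a metric $h$, with matrix $H$ in a holomorphic frame, put
$$R_h=-\partial_{\bar z}(H^{-1}\partial_zH),\qquad K_h=R_h+[A,A^{*h}].$$
We call $h$ harmonic if $K_h=0$. For Higgs structures this is Hitchin's equation.

### Basic formulas

Let $h=k(s\,\cdot,\cdot)$, which we abbreviate to $h=ks$. Then $R_h-R_k=-\partial_{\bar z}(s^{-1}\nabla^k_zs)$ and $A^{*h}=s^{-1}A^{*k}s$. Multiplying $K_h-K_k$ by $s$ and taking the trace gives Simpson's identity [Si1, Lemma 3.1], which does not use $\bar\partial A=0$:
$$\square\operatorname{tr}s=\operatorname{tr}\big(s(K_k-K_h)\big)+|s^{-1/2}\nabla^k_zs|_k^2+|[s,A]s^{-1/2}|_k^2. \tag{1}$$

Put
$$\delta(k,h)=\log\frac{\operatorname{tr}s+\operatorname{tr}s^{-1}}{2n}\ge0.$$
It vanishes only where $h=k$, and a bound on it bounds both $s$ and $s^{-1}$. Apply (1) to the metrics $k\oplus h$ and $h\oplus k$, and use Cauchy–Schwarz. This gives
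$$\square\,\delta(k,h)\ge-|K_k|_k-|K_h|_h. \tag{2}$$

Let $V\subset E_x$ have dimension $m$, let $\pi$ be the $h$-orthogonal projection onto $V$, and put $\pi^\perp=1-\pi$. If $v$ is a local holomorphic section of $\Lambda^mE$ such that $v(x)$ spans $\Lambda^mV$, the usual curvature formula gives
$$\square\log|v|_h^2\,(x)\ge-\operatorname{tr}(\pi R_h),\quad\text{with equality if }\nabla^hv(x)=0. \tag{3}$$
If $h$ is harmonic, then
$$\operatorname{tr}(\pi R_h)=|\pi^\perp A\pi|_h^2-|\pi A\pi^\perp|_h^2. \tag{4}$$
In particular, for harmonic $h$, the function $\log|v|_h$ is subharmonic whenever $v$ is a holomorphic frame of the determinant of an $A$-invariant holomorphic subbundle.

### Compactness and the Dirichlet problem

The next lemma is standard for Higgs structures. We need it for pairs.

**Lemma 1.** *(a) Suppose a sequence of pairs converges smoothly on compact subsets of an open set. Let $h_j$ be harmonic metrics for them, with $\delta(k,h_j)$ locally uniformly bounded for a fixed metric $k$. Then a subsequence converges smoothly on compact sets to a harmonic metric of the limit pair. The same holds up to the boundary of a domain, if the bound is uniform and the pairs and boundary values converge smoothly there.*

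*(b) For any pair on the closure of a domain, each smooth boundary metric has a unique harmonic extension. It depends continuously on the pair and the boundary metric.*

*Proof.* (a) In a fixed smooth frame the equation has the form
$$\square H=H_{\bar z}H^{-1}H_z+O(1+|\nabla H|).$$
By elliptic regularity it suffices to bound $\nabla H_j$ locally.

If this fails, choose a small coordinate disc around a bad point. Rescale at points maximizing the product of $|\nabla H_j|$ and the distance to the edge of that disc. The rescaled gradients have norm 1 at the origin and at most 2 on discs of radii tending to infinity, intersected with the rescaled domain. By $W^{2,q}$ estimates, a subsequence converges in $C^1_{\rm loc}$.

The limit is a non-constant flat metric $H$ with $H^{\pm1}$ bounded. It is defined either on the plane, or on a half-plane with constant boundary value. Let $H_0$ be the constant metric equal to $H(0)$, respectively to that boundary value. By (2), $\delta(H_0,H)$ is bounded and subharmonic. It vanishes by the Liouville or Phragmén–Lindelöf theorem, a contradiction.

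(b) Uniqueness follows from (2). For existence, apply the continuity method to $(\bar\partial,\tau A)$, $0\le\tau\le1$, starting from (F1). At a solution, the linearization on self-adjoint endomorphisms is
$$\xi\mapsto-\nabla_{\bar z}\nabla_z\xi+\tau^2[A,[A^*,\xi]].$$
With Dirichlet conditions its quadratic form is $\int|\nabla_z\xi|^2+\tau^2|[A^*,\xi]|^2$, so it is invertible. This gives openness.

If $k$ is a smooth extension of the boundary metric, (2) bounds $\delta(k,h)$ uniformly in $\tau$. So (a) gives closedness. The same bound, together with (a) and uniqueness, gives continuous dependence. ∎

**Lemma 2.** *Let $(E_j,A_j)$ be Higgs bundles on $X$ with the same characteristic polynomial, and let $h_j$ be harmonic metrics on $E_j|_{\Omega_j}$. After passing to a subsequence, there is a Higgs bundle $(E',A')$ on $X$ with a harmonic metric $h'$ and the following property. Every point has a neighbourhood with holomorphic frames of the $E_j$ and of $E'$ in which $A_j\to A'$ and $H_j\to H'$ smoothly.*

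*Proof.* Cover $X$ by countably many relatively compact coordinate discs $U$. By (F2), $|A_j|_{h_j}$ and hence $|R_{h_j}|_{h_j}$ are bounded on $\overline U$, uniformly for large $j$.

Let $k_j$ be the flat metric on $\overline U$ equal to $h_j$ on $\partial U$. Inequality (2), applied with zero Higgs field, bounds $\delta(k_j,h_j)$ uniformly. In a $k_j$-parallel orthonormal frame, the matrices $H_j^{\pm1}$ and the holomorphic matrices $A_j$ are therefore bounded. So are the holomorphic transition matrices between these frames, and their inverses. Montel's theorem, Lemma 1(a) and a diagonal argument finish the proof. ∎

## 3. Compactly supported perturbations

On a compact surface, a small deformation of a polystable Higgs bundle need not be polystable. On an open surface there is no such obstruction.

**Proposition 3.** *Let $h$ be a harmonic metric of a Higgs bundle $(E,\bar\partial,A)$ on $X$. Let $(\bar\partial_i,A_i)$ be Higgs structures that converge smoothly to $(\bar\partial,A)$ and equal it outside a fixed compact set $L_0$. Let $L\subset X$ be compact and $\varepsilon>0$. Then, for all large $i$, $(\bar\partial_i,A_i)$ has a harmonic metric $h_i$ on $X$ with $e^{-\varepsilon}h\le h_i\le e^\varepsilon h$ on $L$.*

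*Proof.* **Case 1: $X$ has a Green function.** Choose a smooth Green potential $\phi\ge0$ with $\square\phi\le0$ on $X$ and $\square\phi\le-1$ on $L_0$. For the $i$-th structure, $|K_h|$ is supported in $L_0$ and bounded by constants $\epsilon_i\to0$.

By (2), the solution on $\Omega_j$ with boundary value $h$ satisfies $\delta(h,\cdot)\le\epsilon_i\phi$. Let $j\to\infty$ and apply Lemma 1(a).

**Case 2: $X$ is parabolic.** Now every subharmonic function on $X$ that is bounded above is constant.

*Step 1: boundary conditions.* There is a smooth unbounded function $P\ge0$ on $X$ that is positive and harmonic outside a compact set. To construct it, fix a closed disc $B\subset\Omega_1$. Take harmonic functions on $\Omega_j\setminus B$ that vanish on $\partial B$, are constant on $\partial\Omega_j$, and equal 1 at a fixed point. By Harnack's inequality, a subsequence converges to a positive harmonic function on $X\setminus B$ vanishing on $\partial B$. Its extension by zero is subharmonic and non-constant, hence unbounded. Cut it off near $B$ to obtain $P$, and enlarge $L_0$ to contain the support of $\square P$.

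Let $\mathfrak h$ be the finite-dimensional real vector space of $h$-self-adjoint parallel endomorphisms commuting with $A$. For $\mu\in\mathfrak h$ and a real function $u$, the original structure satisfies
$$K_{he^{u\mu}}=-(\square u)\mu. \tag{5}$$
Thus $k_\mu=he^{P\mu}$ is harmonic outside $L_0$.

Fix $p\in\Omega_1$. Evaluation at $p$ is injective on $\mathfrak h$, so there is a real linear map $\Pi:\operatorname{End}E_p\to\mathfrak h$ with $\Pi(\mu(p))=\mu$.

Fix $i$ and $j$ with $L_0\subset\Omega_j$. For $(\tau,\mu)\in[0,1]\times\mathfrak h$, let $h_{\tau,\mu}$ be the harmonic metric on $\overline\Omega_j$ with boundary value $k_\mu$ for the pair
$$(1-\tau)(\bar\partial,A)+\tau(\bar\partial_i,A_i).$$
Define the continuous maps
$$\Phi(\tau,\mu)=\Pi\big(\log(h^{-1}h_{\tau,\mu})(p)\big),\qquad D(\tau,\mu)=|\mu|+\max_{\overline\Omega_j}\delta(k_\mu,h_{\tau,\mu}).$$
By (2), the maximum is attained on $L_0$.

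*Step 2: an a priori estimate.* Fix $r>0$. We claim that, when $i$ and $j$ are both sufficiently large, no $(\tau,\mu)$ satisfies $\Phi=0$ and $D=r$.

Otherwise take such points along a sequence with $i,j\to\infty$. By Lemma 1(a), we obtain in the limit $\mu\in\mathfrak h$ and a harmonic metric $\tilde h$ of the original Higgs bundle on $X$ with
$$\sup_X\delta(k_\mu,\tilde h)\le r,\qquad |\mu|+\max_{L_0}\delta(k_\mu,\tilde h)=r,\qquad \Pi\big(\log(h^{-1}\tilde h)(p)\big)=0. \tag{6}$$

Let $V$ be an eigenbundle of $\mu$, with eigenvalue $a$. It is an $h$-parallel Higgs summand, so $\det(h|_V)$ is flat. By (3) and (4), the function
$$\log\frac{\det(\tilde h|_V)}{\det(h|_V)}=a\,(\operatorname{rk}V)\,P+O(1)$$
is subharmonic on $X$. If $a<0$, it is bounded above and unbounded below, which is impossible on a parabolic surface. The same argument on the dual bundle excludes $a>0$. Hence $\mu=0$.

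Now $s=h^{-1}\tilde h$ is bounded. By (1), $\operatorname{tr}s$ is subharmonic, hence constant. Then (1) shows that the self-adjoint endomorphism $s$ is parallel and commutes with $A$. So $\log s\in\mathfrak h$, and the last equation in (6) gives $s=1$. The middle equation gives $r=0$, a contradiction.

*Step 3: degree.* Take $i,j$ as in Step 2. The set $\mathcal U=\{D<r\}$ is bounded and open in $[0,1]\times\mathfrak h$, and $\Phi$ has no zero on its relative boundary. By the general homotopy invariance of the Brouwer degree, the degree of $\Phi(\tau,\cdot)$ at $0$ on the slice $\mathcal U_\tau$ is independent of $\tau$.

Let $u>0$ be the harmonic extension of $P|_{\partial\Omega_j}$. By (5), $h_{0,\mu}=he^{u\mu}$, so $\Phi(0,\mu)=u(p)\mu$. Since $0\in\mathcal U_0$, the degree is 1. In particular $\mathcal U_1$ is non-empty.

So for every large $j$, the $i$-th structure has a harmonic metric on $\Omega_j$ with $\delta(k_{\mu_j},\cdot)<r$, for some $|\mu_j|<r$. Keep $i$ fixed and let $j\to\infty$. Lemma 1(a) gives a harmonic metric $h_i$ on $X$ with $\delta(k_\mu,h_i)\le r$, for some $|\mu|\le r$. If $r$ was chosen small enough in terms of $L$ and $\varepsilon$, this implies the required estimate. ∎

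## 4. Degenerations and the proofs of Theorems A and B

**Definition.** A Higgs bundle $(E',A')$ is a *degeneration* of $(E,A)$ if both of the following hold.

1. Near each point, in holomorphic frames, $A'$ is a uniform limit of matrices $g_jAg_j^{-1}$ with $g_j$ holomorphic and invertible.
2. The matrices $A'(x)$ and $A(x)$ are conjugate for all $x$ outside a discrete set.

**Theorem 4.** *If a degeneration of $(E,A)$ has a harmonic metric, then so does $(E,A)$.*

We use a classical observation going back to Wasow.

**(W)** Suppose holomorphic matrices $B$ and $B'$ are pointwise conjugate on an open set, and $\operatorname{ad}B'$ has constant rank there. Then they are locally holomorphically similar.

Indeed, $g\mapsto Bg-gB'$ has constant rank, so its kernel is a holomorphic bundle. Take a local section through an invertible element.

**Lemma 5 (surgery).** *Let $(E',\bar\partial,A')$ be a Higgs bundle, holomorphically trivialized on a disc $U$ centred at $x$. Let $B_j\to A'$ uniformly on $U$, where $B_j$ is holomorphic and $B_j(y)$ is conjugate to $A'(y)$ for every $y\ne x$. Then, for large $j$, there are Higgs structures on the smooth bundle $E'$ which*

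* *converge smoothly to $(\bar\partial,A')$ and equal it outside a fixed compact subset of $U$;*
* *equal $(\bar\partial,B_j)$ near $x$;*
* *are locally isomorphic to $(\bar\partial,A')$ at every other point.*

*Proof.* Shrink $U$ so that $\operatorname{ad}A'$ has constant rank on $U^*=U\setminus\{x\}$. On $U^*$, the bundle maps
$$\Theta(g)=A'g-gA',\qquad \Theta_j(g)=B_jg-gA'$$
all have this rank. Since $U^*$ is Stein, we may choose a holomorphic complement $C$ to $\ker \Theta$ and a holomorphic projection $q$ onto $\operatorname{im}\Theta$.

Fix a concentric annulus $W\Subset U^*$. For large $j$, the map $q\Theta_j:C\to\operatorname{im}\Theta$ is invertible on a fixed neighbourhood of $\overline W$. Comparing ranks gives $\ker q\Theta_j=\ker \Theta_j$ there. Hence
$$g_j=1-(q\Theta_j|_C)^{-1}q(B_j-A')$$
is holomorphic, tends to 1, and satisfies $B_jg_j=g_jA'$.

Let $\chi$ be a cutoff function on $\overline W$, equal to 1 near the inner boundary and 0 near the outer boundary. Put $\hat g_j=1+\chi(g_j-1)$. Use the structure $(\bar\partial,B_j)$ on the inner disc, the structure
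$$(\hat g_j\circ\bar\partial\circ\hat g_j^{-1},\ \hat g_jA'\hat g_j^{-1})$$
on $W$, and $(\bar\partial,A')$ elsewhere. These fit together smoothly and have the first two properties. The third holds by construction, together with (W) on the punctured inner disc. ∎

**Proof of Theorem 4.** Let $(E',A')$ be a degeneration with harmonic metric $h_0$. Let $Z=\{x_1,x_2,\dots\}$ be a discrete set outside which $A$ and $A'$ are pointwise conjugate and $\operatorname{ad}A'$ has constant rank. By (W), the two Higgs bundles are locally isomorphic outside $Z$.

Choose a locally finite family of disjoint discs $U_m$ centred at $x_m$, on each of which condition 1 of the definition holds.

We construct Higgs structures $\mathcal E_m$ on the smooth bundle $E'$, with harmonic metrics $h_m$ on $X$, starting from $\mathcal E_0=(E',A')$. Each $\mathcal E_m$ will agree with $\mathcal E_{m-1}$ outside $U_m$. In particular, $\mathcal E_{m-1}$ agrees with $\mathcal E_0$ on $U_m$.

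Apply Lemma 5 to $\mathcal E_{m-1}$ on $U_m$, taking for $B_j$ the holomorphic conjugates of $A$ that converge to $A'$. By Proposition 3, one of the resulting structures has a harmonic metric $h_m$ with
$$e^{-2^{-m}}h_{m-1}\le h_m\le e^{2^{-m}}h_{m-1}\quad\text{on }\overline\Omega_m.$$
Call this structure $\mathcal E_m$. It is locally isomorphic to $(E,A)$ outside $Z$ and at $x_1,\dots,x_m$.

If $Z$ is finite, the process stops; let $\mathcal E_\infty$ be the last structure. Otherwise the structures stabilize on each compact set to a Higgs structure $\mathcal E_\infty$. The $h_m$ then converge locally uniformly to a positive definite metric, which is smooth and harmonic by Lemma 1(a).

In both cases $\mathcal E_\infty$ has a harmonic metric and is locally isomorphic to $(E,A)$ at every point. By (F3), it is isomorphic to $(E,A)$. ∎

**Proof of Theorem A.** Necessity follows by restriction, since $\sigma_h(p)>0$ at an ordinary point.

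For sufficiency, take harmonic metrics $h_j$ on $\Omega_j$ with $\sigma_{h_j}(p)\ge c$. Let $(E',A',h')$ be a limit given by Lemma 2. It satisfies condition 1 of the definition. We check condition 2.

Put $N'=Q(A')$. Passing to the limit at $p$ gives
$$\prod_{l\ge1,\ r_l>0}\big|\Lambda^{r_l}(N'^{\,l})(p)\big|_{h'}\ge c.$$
So $\operatorname{rk}N'^{\,l}\ge r_l$ for all $l$ at $p$, and hence outside a discrete set. Let $x$ be an ordinary point outside this set. Since $A'(x)$ is a limit of conjugates of $A(x)$,
$$\dim\ker(A'(x)-\lambda)^l\ge\dim\ker(A(x)-\lambda)^l$$
for every eigenvalue $\lambda$ and every $l$.

Sum over $\lambda$. Since $Q$ has simple roots at $x$, the left side becomes $n-\operatorname{rk}N'^{\,l}(x)\le n-r_l$, and the right side becomes $n-r_l$. So all these inequalities are equalities, and $A'(x)$ and $A(x)$ have the same Jordan form.

Thus $(E',A')$ is a degeneration of $(E,A)$, and Theorem 4 applies. ∎

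**Proof of Theorem B.** If $\theta$ is generically semisimple, then $\sigma_h\equiv1$. Lemma 1(b) and Theorem A give a harmonic metric. This covers all Higgs bundles with reduced spectral curve.

Now suppose that the given characteristic polynomial has a repeated irreducible factor, with companion matrix $C$. Let $C'$ be the direct sum of the companion matrices of the irreducible factors that remain after removing two copies of it. For a holomorphic function $f$, put
$$A=\begin{pmatrix}C&0\\ f\cdot1&C\end{pmatrix}\oplus C'.$$
This has the given characteristic polynomial. Moreover $N=fN_0$, where the only non-zero block of $N_0$ is $Q'(C)\not\equiv0$, and $Q'$ is the derivative of the polynomial $Q$.

Choose $p\in\Omega_1$ with $N_0(p)\ne0$, and choose $x_j\in\Omega_j\setminus\overline\Omega_{j-1}$ for $j\geq2$. By the Weierstrass theorem, we can take $f$ to vanish exactly at the $x_j$, with any prescribed orders $m_j$.

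By (F2), for any harmonic metric $h$, the norms $|A|_h$ and $|R_h|_h$ are bounded on $\overline\Omega_j$ independently of $f$ and $h$. Hence $\log|N|_h\le C_j$ and $\square\log|N|_h\ge-C_j$ there, with $C_j$ independent of $f$ and $h$. Let $G_j>0$ be the Green function of $\Omega_j$, with singularity $-\log|z|$. The maximum principle gives
$$\log|N(p)|_h\le C_j'-m_jG_j(p,x_j),$$
with $C_j'$ independent of $f$ and $h$.

Choose the $m_j$ so that the right side tends to $-\infty$. Since $N(p)\neq0$, no harmonic metric exists. ∎

## 5. A barrier principle and the proof of Theorem C

Put $\rho_m=m(n-m)/2$, so that $2\rho_m-\rho_{m-1}-\rho_{m+1}=1$.

**Proposition 6.** *Let $(E,A)$ be a Higgs bundle on $X$, and let $k$ be a metric with $\operatorname{tr}R_k=0$. Let $w\ge0$ be smooth outside a discrete set $Z$ and tend to $+\infty$ at each point of $Z$. Suppose that, at every point outside $Z$ and for $0<m<n$, every $k$-orthogonal projection $\pi$ of rank $m$ satisfies*
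$$\operatorname{tr}(\pi R_k)+\rho_m\square w\le e^{w}|\pi^\perp A\pi|_k^2-e^{-w}|\pi A\pi^\perp|_k^2. \tag{7}$$
*Then there is a harmonic metric $h$ with $\det h=\det k$ and*
$$e^{-(n-1)w/2}k\le h\le e^{(n-1)w/2}k. \tag{8}$$

By (4), a harmonic metric satisfies (7) with $w=0$. So solvability of the inequality (7) is also necessary for existence.

*Proof.* Let $h$ be the harmonic metric on $\overline\Omega_j$ with boundary value $k$. Let $e^{\xi_1}\ge\dots\ge e^{\xi_n}$ be the eigenvalues of $k^{-1}h$. Put $S_0=0$ and $S_m=\xi_1+\dots+\xi_m$. The function $S_n$ is harmonic with zero boundary values, so $S_n=0$.

*Step 1: $S_m-\rho_mw$ is subharmonic where the gap $g=\xi_m-\xi_{m+1}$ exceeds $w$.* There $S_m$ is smooth. At such a point $x$, let $V$ be the span of the eigenvectors for the $m$ largest eigenvalues. Its orthogonal projection $\pi$ is the same for $k$ and for $h$.

Choose a local holomorphic section $v$ of $\Lambda^mE$ with $v(x)$ spanning $\Lambda^mV$ and $\nabla^kv(x)=0$. Since $e^{S_m}$ is the largest eigenvalue of $\Lambda^m(k^{-1}h)$,
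$$S_m\ge\log|v|_h^2-\log|v|_k^2,$$
with equality at $x$. By (3), at $x$,
$$\square S_m\ge\operatorname{tr}(\pi R_k)-\operatorname{tr}(\pi R_h).$$

In a $k$-orthonormal eigenbasis, the entry $A_{ab}$ contributes $e^{\xi_a-\xi_b}|A_{ab}|^2$ to $|A|_h^2$. So (4) gives
$$-\operatorname{tr}(\pi R_h)\ge e^{g}|\pi A\pi^\perp|_k^2-e^{-g}|\pi^\perp A\pi|_k^2.$$
Applying (7) to $\pi^\perp$, and using $\operatorname{tr}R_k=0$ and $\rho_{n-m}=\rho_m$, gives
$$\operatorname{tr}(\pi R_k)-\rho_m\square w\ge-e^{w}|\pi A\pi^\perp|_k^2+e^{-w}|\pi^\perp A\pi|_k^2.$$
Adding these,
$$\square(S_m-\rho_mw)\ge(e^g-e^w)|\pi A\pi^\perp|_k^2+(e^{-w}-e^{-g})|\pi^\perp A\pi|_k^2\ge0.$$

*Step 2: $S_m\le\rho_mw$ for all $m$.* Otherwise the maximum $M$ of $S_m/\rho_m-w$, over $\overline\Omega_j$ and $0<m<n$, is positive. Fix an index $m$ attaining it. The set
$$Y=\{S_m=\rho_m(w+M)\}$$
is a non-empty compact subset of $\Omega_j\setminus Z$.

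On $Y$ we have $S_{m\pm1}\le\rho_{m\pm1}(w+M)$, and hence
$$g=2S_m-S_{m-1}-S_{m+1}\ge w+M>w.$$
By Step 1 and the strong maximum principle, $Y$ is open. This is impossible, since $X$ is connected and non-compact.

*Step 3: the limit.* Since $\xi_1=S_1$ and $\xi_n=-S_{n-1}$, Step 2 gives (8) on $\Omega_j$. Thus $\delta(k,h)$ is bounded independently of $j$ on compact subsets of $X\setminus Z$. Inequality (2) extends the bound across each point of $Z$. Let $j\to\infty$ and apply Lemma 1(a). ∎

**Proof of Theorem C.** First let $X$ be open. By (4), away from the zeros and poles of $f$,
$$\operatorname{tr}(\pi R_h)=|f|^{-2}\big(|\pi^\perp(fA)\pi|_h^2-|\pi(fA)\pi^\perp|_h^2\big).$$
Hence $k=h$ satisfies (7) for the field $fA$ whenever $\square w=0$ and $e^{-w}\le|f|^2\le e^w$.

For $f=t$, take $w=2\log T$. Then (8) is the stated estimate. For $f=f_1/f_2$ with $|f_1|,|f_2|\le1$, take $w=-\log|f_1f_2|^2$.

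If $X$ is compact, then $f$ is a constant $t$. The Higgs bundle $(E,t\theta)$ is polystable of degree zero, so it has a harmonic metric $\tilde h$. Construct $h_t$ as above on $X\setminus\{x\}$. Then $s=\tilde h^{-1}h_t$ and its inverse are bounded. Since $X\setminus\{x\}$ is parabolic, (1) shows that $s$ is parallel. In particular $s^{\pm1}$ are holomorphic and extend across $x$, and so $h_t$ extends.

For optimality, take the $n$-Fuchsian chain $\bigoplus_{i=1}^n K_X^{(n+1-2i)/2}$ on a compact surface of genus at least 2, with its diagonal harmonic metric $\bigoplus h_i$. The unique harmonic metric for $t\theta$ with the same determinant is $\bigoplus|t|^{n+1-2i}h_i$. It attains both bounds. ∎

## 6. Proof of Theorem D

**Part 1.** In a local holomorphic frame adapted to the kernel filtration, $A$ is strictly lower triangular. The graded field $A^0$ is its first subdiagonal. With $d_t=\operatorname{diag}(1,t,\dots,t^{n-1})$,
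$$B_t=d_t^{-1}(tA)d_t\longrightarrow A^0\qquad(t\to\infty).$$
On a small punctured disc, all these matrices are pointwise regular nilpotent, hence pointwise conjugate.

Apply Lemma 5 to $\operatorname{Gr}(E,\theta)$ at each of the finitely many exceptional points, using the same sequence of values of $t$. By Proposition 3, the resulting Higgs bundle has a harmonic metric for some large $t$.

At the exceptional points it is locally isomorphic to $(E,t\theta)$ by construction. At the other points the same holds, because $A^0\cong tA^0\cong tA$ locally. By (F3), $(E,t\theta)$ has a harmonic metric. By Theorem C, so does $(E,\theta)$.

**Part 2.** On the unit disc, consider the lacunary product
$$\gamma(z)=\prod_{l\ge1}\big(1-8z^{16^l}\big),$$
of the kind used by Horowitz [Ho]. Its zeros are simple. They form sets $Z_l$, each consisting of $16^l$ points on the circle of radius $R_l=8^{-16^{-l}}$.

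We have $1-R_l\asymp16^{-l}$ and $|\gamma|\le C\,9^l$ on $|z|\le R_l$. Since $9^5<16^4$,
$$|\gamma|\le C(1-|z|^2)^{-4/5}.$$

For a holomorphic function $f$, put
$$A_f=\begin{pmatrix}0&0&0\\ \gamma&0&0\\ f&\gamma&0\end{pmatrix}.$$
This field is generically regular nilpotent, and its graded field is $A_0$.

*The graded bundle has a harmonic metric.* Let $k$ be the standard flat metric and $w=M(1-|z|^2)^{2/5}$. For large $M$,
$$-\square w\ge\tfrac{6}{25}M(1-|z|^2)^{-8/5}\ge|A_0|_k^2.$$
Since $\rho_1=\rho_2=1$, inequality (7) holds, and Proposition 6 applies.

*Claim. For every $m\ge1$ there is $M_m$ such that, if $|f|\ge M_m$ on $\bigcup_{l\ge m}Z_l$, then every harmonic metric $h$ of $A_f$ satisfies $|A_f^2(0)|_h\le1/m$.*

Suppose not. Take functions $f_j$ with $|f_j|\ge j$ on that set, and harmonic metrics $h_j$ violating the bound. Let $(E',A',h')$ be a limit given by Lemma 2, and put $u=\log|A'^{\,2}|_{h'}$. Then $u(0)\ge-\log m$.

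Write $J=e_3\otimes e_1^*$, so that $A_f^2=\gamma^2J$. The vectors $e_3$ and $e_1^*$ span invariant lines of $E$ and of its dual. So $\log|A_{f_j}^2|_{h_j}$ is subharmonic, and hence so is $u$. Rescaling (F2) for the nilpotent field $A'$ gives
$$u(z)\le C-2\log(1-|z|).$$

Let $a\in Z_l$ with $l\ge m$. In the frames of Lemma 2 near $a$, the holomorphic matrices $J_j=A_{f_j}^2/\gamma^2$ converge on a small circle around $a$, and hence inside it. Moreover,
$$J_j(a)=A_{f_j}(a)/f_j(a)\longrightarrow0.$$
Therefore $A'^{\,2}$ vanishes to order at least 3 at $a$.

Jensen's inequality on $|z|<R_q$, for $q>m$, now gives
$$
\begin{aligned}
u(0)&\le C-2\log(1-R_q)-3\sum_{l=m}^{q-1}16^l\log\frac{R_q}{R_l}\\
&=2q\log16-3q\log8+O(1)\\
&=-q\log2+O(1).
\end{aligned}
$$
Letting $q\to\infty$ contradicts $u(0)\ge-\log m$. This proves the claim.

Finally, by interpolation on a discrete set, choose a holomorphic $f$ with $|f|\ge\max(M_1,\dots,M_l)$ on $Z_l$ for every $l$. A harmonic metric of $A_f$ would satisfy $|A_f^2(0)|_h\le1/m$ for all $m$. But $A_f^2(0)=J\ne0$. So $A_f$ has no harmonic metric. ∎
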